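# Terminal-pairability in complete graphs: the exact degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q(n)$ be the largest $q$ such that every loopless multigraph on $n$ vertices with maximum degree at most $q$ can be realized by edge-disjoint paths in $K_n$. The best known bounds were $\frac n3-O(1)\le q(n)\le\frac{13}{27}n+O(1)$. We determine $q(n)$ exactly for every sufficiently large $n$. In particular, the constant $\frac{13}{27}$ is sharp.

## 1. Introduction

### 1.1 Problem statement and earlier results

A **demand graph** $D$ is a loopless multigraph, whose edges are called **demands**. It is **realizable** in a graph on the same vertex set if the ends of the demands can be joined there by pairwise edge-disjoint paths, one for each demand. Csaba, Faudree, Gyárfás, Lehel and Schelp raised the following question.

**Problem 1** ([3]). Find the largest $q=q(n)$ such that every $n$-vertex demand graph with $\Delta(D)\le q$ is realizable in $K_n$.

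They obtained the lower bound $n/(4+2\sqrt3)$ and conjectured that $q(n)=n/2$ for $n\equiv2\pmod 4$. The best lower bound to date is one of the main results of Mezei's thesis [10].

**Theorem 2** (Győri, Mezei and Mészáros [7, 10]). $q(n)\ge2\lfloor n/6\rfloor-4$.

Girão and Mészáros refuted the conjecture, and left open whether their bound is asymptotically sharp.

**Proposition 3** (Girão and Mészáros [6]). $q(n)\le\frac{13}{27}n+O(1)$.

We solve Problem 1 for all large $n$.

**Theorem 4.** *For every sufficiently large $n$,*
$$q(n)=\begin{cases}\left\lfloor\frac{13n+8}{54}\right\rfloor+\left\lfloor\frac{13n+50}{54}\right\rfloor&\text{if $n$ is even,}\\[4pt] \left\lfloor\frac{13n+17}{54}\right\rfloor+\left\lfloor\frac{13n+41}{54}\right\rfloor&\text{if $n$ is odd.}\end{cases}$$
*In particular, $|q(n)-\frac{13}{27}n|<1$.*

### 1.2 Outline

The upper bound (Section 3) refines the construction and the counting argument of [6], in which $D$ consists of disjoint triangles with multiple edges. The lower bound (Section 4) is a stability argument. If many vertices lie outside such triangles, then a fractional realization has room to spare, and it can be rounded. Otherwise we eliminate the exceptional vertices by an edge coloring and finish with a triangle decomposition.

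## 2. Definitions and preliminaries

We write $\mu(uv)$ for the multiplicity of $uv$ in $D$, and $e_D(S)$ for the number of demands inside $S$. A **$k$-path** has $k$ edges. As in [7], **lifting** $uv$ to $w$ replaces it by $uw$ and $wv$. Every walk contains a path with the same ends, so it is enough to realize demands by edge-disjoint walks.

Let $[\,\cdot\,]$ denote the indicator of a statement, and put
$$\Lambda=\Lambda(n,q)=13n+15-27q+6[q\text{ odd}]-9[q\equiv n],$$
where $q\equiv n$ always refers to parity. Then $\Lambda$ decreases with $q$, and
$$\Lambda\text{ is even},\qquad\Lambda\equiv n\pmod3.\tag{1}$$
Counting even and odd values of $q$ separately shows that the formula in Theorem 4 is the largest $q$ with $\Lambda\ge-2$.

By Edmonds' theorem [5], a nonnegative edge weighting lies in the matching polytope if and only if every vertex has weight at most 1 and every odd set $S$ spans weight at most $(|S|-1)/2$. We use three further results.

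**Theorem 5** (Kahn and Kayll [9]). *For all $k$ and $\beta>0$ there are $\alpha>0$ and $b$ with the following property. Let $t$ be a nonnegative weighting of the edges of a hypergraph whose edges have size at most $k$, and let $\bar t(S)=\sum_{A\supseteq S}t(A)$. Suppose that*

- *$\bar t(\{v\})\ge1$ for every vertex $v$,*
- *$\bar t(S)\le\alpha$ whenever $|S|=3$, and*
- *whenever $|S|\le b$, the restriction of $\bar t$ to the pairs in $S$ lies in the matching polytope of the complete graph on $S$.*

*Then the vertices can be covered by at most $(1+\beta)\sum_At(A)$ edges.*

**Theorem 6** (Kahn [8]). *Let $\beta>0$ and let $k$ be sufficiently large. If a loopless multigraph $H$ satisfies $\Delta(H)\le k$, and $2e_H(S)\le(|S|-1)k$ for all odd sets $S$ with $|S|\ge3$, then $\chi'(H)\le(1+\beta)k$.*

**Theorem 7** (Barber, Kühn, Lo and Osthus [2], with Dross [4]). *Let $m$ be sufficiently large. Every $m$-vertex graph with minimum degree at least $0.99m$, all degrees even, and number of edges divisible by 3 decomposes into triangles.*

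The next lemma is a standard greedy argument.

**Lemma 8.** *Let $0<\beta<\alpha^2/16$ and let $N$ be large. Suppose that any two vertices of an $N$-vertex graph $G$ have at least $\alpha N$ common neighbors. If $\Delta(D)\le\beta N$, then $D$ can be realized in $G$ by 2-paths that use at most $4\beta N/\alpha$ edges at each vertex.*

*Proof.* Realize the demands one by one, never choosing a middle vertex that has already been chosen at least $\beta N/\alpha$ times. This rule excludes at most $\alpha N/2$ vertices. It also keeps the number of used edges at each vertex at most $\beta N+2\beta N/\alpha+2\le4\beta N/\alpha$. Used edges therefore exclude at most $8\beta N/\alpha<\alpha N/2$ further common neighbors, so a choice always exists. ∎

## 3. Proof of the upper bound in Theorem 4

Let $\Lambda(n,q)<-2$, and write $n=3m+2p$ with $p\in\{0,1,2\}$. By (1), we have $\Lambda+2p\le-2$.

Split the vertices into $m$ triples and $p$ pairs. Each pair carries $q$ parallel demands. The pairs inside each triple get multiplicities $\lceil q/2\rceil,\lfloor q/2\rfloor,\lfloor q/2\rfloor$. Call these the *main* demands; there are $(qn-[q\text{ odd}]m)/2$ of them. If $q$ is odd, add a matching of $\lfloor m/2\rfloor$ demands on the vertices of degree $q-1$.

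Suppose that this demand graph is realized. Let $P_j$ be the number of main demands realized by $j$-paths, and let $k$ be the number of edges of $K_n$ not used by main demands. If $q\equiv n$, then every vertex of demand degree $q$ meets an unused edge, by parity. Hence
$$k\ge[q\text{ odd}]\tfrac m2+[q\equiv n]\tfrac n2-1.$$

Clearly $P_1\le n$. If a 2-path of a main demand uses one of the nine edges between two triples, then it uses two of them. Therefore $P_1+2P_2\le\binom n2-\binom m2$, and
$$\tfrac32\big(qn-[q\text{ odd}]m\big)\le\binom n2-k+2P_1+P_2\le\frac32\binom n2-\frac12\binom m2+\frac32n-k.$$
Substituting $m=(n-2p)/3$ gives $\frac n{18}(\Lambda+2p)\ge-O(1)$, a contradiction for large $n$. ∎

## 4. Proof of the lower bound in Theorem 4

Let $q$ be the largest integer with $\Lambda\ge-2$, so $q=\frac{13}{27}n+O(1)$, and let $\Delta(D)\le q$. As in [7], by adding and lifting demands we may assume that all degrees equal $q$, except for one degree $q-1$ when $qn$ is odd.

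Fix a sufficiently small absolute constant $\delta>0$, and let $\varepsilon=\delta^4$. The constants implied by $O(\cdot)$ are absolute.

A triple $T$ is **tight** if $e_D(T)\ge(3-\delta)q/2$. Each pair in a tight triple has multiplicity between $(1-\delta)q/2$ and $(1+\delta)q/2$, so distinct tight triples are disjoint. Let them be $T_1,\dots,T_m$, let $Y$ be their union, and put
$$X=V(D)\setminus Y,\qquad r=|X|=n-3m.$$
We distinguish two cases according to the size of $r$.

### Case 1: $r\ge\varepsilon n$

Put $\kappa=\delta/20$ and $a(w)=\frac49+\kappa[w\in X]$.

**Lemma 9.** *If $S\subseteq K_n$ has an odd number $s\ge3$ of edges, then*
$$\frac1q\sum_wa(w)\,e_D(N_S(w))\le\frac{s-1}2.$$

*Proof.* Let
$$Q=\frac1q\sum_we_D(N_S(w))=\frac1q\sum_{uv\in E(D)}|N_S(u)\cap N_S(v)|.$$
The left-hand side of the lemma is at most $(\frac49+\kappa)Q$. A vertex $w$ contributes at most $d_S(w)/2$ to $Q$, and a leaf contributes nothing. Thus $Q\le s$, which settles $s\ge11$.

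For $s\in\{3,5\}$ it suffices to show that $Q\le s-1$. This holds if $S$ has two leaves. Otherwise, ignoring isolated vertices, there are two possibilities.

- $S$ is $K_3$, $C_5$, or $K_3$ with a pendant 2-path. Any two vertices have at most one common neighbor, so $Q\le s/2$.
- $S$ is $C_4$ with a chord or a pendant edge. Then $|N_S(u)\cap N_S(v)|$ is at most the number of $u,v$ lying on the 4-cycle, so $Q\le4$.

Let $s\in\{7,9\}$. Group the vertices into classes with equal neighborhoods in $S$. Each class is independent, and two classes are joined completely or not at all. As $s$ is odd, two classes of odd size are joined. So either some class is a single vertex, or $S=K_{3,3}$.

If some class is a single vertex, then at least $q-1$ demands join vertices with different neighborhoods. Hence
$$Q\le s-\frac1{2q}\sum_{uv\in E(D)}|N_S(u)\triangle N_S(v)|\le s-0.49,$$
which is enough.

Let $S=K_{3,3}$. If $S$ avoids $X$, the left-hand side is at most $\frac49\cdot9=4$. Otherwise one side of $S$ is not tight, and the left-hand side is at most $(\frac49+\kappa)(9-\frac32\delta)\le4$. ∎

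**A fractional realization.** Let $\bar a$ be the average of $a$, and define
$$\bar g=\tfrac13\big(\tfrac12-\bar a\big),\qquad g(w)=\tfrac12\big(\tfrac12-a(w)-\bar g\big)>0.$$
The average of $g$ is $\bar g$. Fix an orientation $uv$ of each demand. Give each sequence $uwv$ the weight $a(w)/q$, and each sequence $uww'v$ the weight $(g(w)+g(w'))/(qn)$. The total weight of a demand is
$$\frac nq(\bar a+2\bar g)=\frac nq\cdot\frac{1+\bar a}3\ge1+\frac{\kappa\varepsilon}2.$$

Discard the sequences that are not paths. An edge $ww'$ then carries weight at most

- $a(w)+a(w')$ from 2-paths,
- $g(w)+g(w')+2\bar g$ as an end edge of 3-paths, and
- $g(w)+g(w')$ as a middle edge of 3-paths.

These bounds add up to 1.

Choose constants $\beta\ll\eta\ll\kappa\varepsilon$. Reserve a graph $R\subseteq K_n$ with $\Delta(R)\le\eta n$ in which any two vertices have at least $\eta^2n/8$ common neighbors; a random graph of density $\eta/2$ will do. Discard the paths that use an edge of $R$. In all, each demand has lost weight $O(\eta)$. We can therefore rescale the weights of each demand to total exactly 1, with a factor of at most $1-\eta$.

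**Rounding.** We build a weighted 4-uniform hypergraph whose vertices are the demands, the edges of $K_n$, and a set $Z$ of dummy vertices. Its edges are:

- a demand and the edges of one of its 3-paths, with the weight of that path;
- a demand, the edges of one of its 2-paths, and a dummy, with the weight of that path;
- an edge of $K_n$ and three dummies, with the weight needed to bring the load of that edge up to 1.

In the last two types the weight is spread evenly over all choices of dummies. Let $|Z|$ be the integer part of the total load placed on dummies, so $|Z|$ has order $n^2$. Every vertex has load at least 1. The total weight is at most $(N+1)/4$, where $N=O(n^2)$ is the number of vertices.

Every triple of vertices has weight $O(1/n)$. So does every pair, apart from a contribution of at most $(1-\eta)\mu(uv)a(w)/q$ to each pair $\{uw,vw\}$, which comes from 2-paths. These contributions sum to at most $1-\eta$ at each vertex. By Lemma 9, they sum to at most $(1-\eta)(|S|-1)/2$ inside an odd set $S$ of edges of $K_n$. For an odd set containing a demand or a dummy, the same bound follows from the bound at the vertices.

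Thus the hypotheses of Theorem 5 hold for any fixed $\alpha$ and $b$, once $n$ is large. We obtain a cover by $(1+o(1))N/4$ hyperedges. Only $o(N)$ of them meet another one. Deleting these, we realize all but at most $\beta^2n^2$ demands in $K_n-E(R)$.

**The remaining demands.** Let $B$ be the set of vertices that meet more than $\beta n$ unrealized demands, so $|B|\le2\beta n$. Remove from the chosen paths all edges that meet $B$. Replace each maximal removed subpath by a new demand between its ends. The unrealized demands now have degree at most $q$ in $B$, and at most $\beta n+|B|$ outside $B$.

Each vertex of $B$ has at least $n-|B|-\eta n\ge q$ edges to $V(D)\setminus B$ outside $R$, and all of them are free. Move the ends of its demands out of $B$ along distinct such edges, discarding any loops. The resulting demand graph has maximum degree at most $5\beta n$, and Lemma 8 realizes it in $R$. This completes Case 1.

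### Case 2: $r<\varepsilon n$

A demand inside $Y$ is **internal** if it lies in some $T_i$, and **crossing** otherwise. The nine edges between $T_i$ and $T_j$ form the **block** $ij$.

Let $T_i=\{u,u',u''\}$ and $T_j=\{w,w',w''\}$. To **open** the block $ij$ at $uw$ is to realize four internal demands by the paths
$$uw'u',\qquad uw''u'',\qquad wu'w'',\qquad wu''w'.$$
This leaves exactly the edge $uw$ free for another purpose. In each of the two triples, it serves the two pairs that contain the end of $uw$.

#### 2a. Demand graphs on $Y$

For a graph $G$ on $\{1,\dots,m\}$, let $G^*$ be the union of the blocks $ij$ with $ij\in E(G)$. Consider a demand graph on $Y$ with $I$ internal and $C$ crossing demands, and put
$$\Phi=13e(G)-3I-2C.$$
Let $W$ be the set of vertices whose demand degree and degree in $G^*$ have different parity. The size of $W$ is even, and removing a demand together with a path that realizes it does not change $W$.

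Throughout, $G$ records the unopened blocks, and $I$ and $C$ count the unrealized demands. Thus **opening a block lowers $\Phi$ by 1**.

**Lemma 10.** *There is an absolute constant $\gamma>0$ such that the following holds for large $m$. Suppose that $G$ has minimum degree at least $(1-\gamma)m$, every pair inside a triple has multiplicity $(\frac{13}{18}\pm\gamma)m$, and every triple meets at most $\gamma m$ crossing demands. If*
$$\Phi\ge\tfrac32\min(|W|,m),$$
*then the demand graph is realizable in $G^*$.*

*Proof.* The first three steps change all degrees and multiplicities by only $O(\gamma m)$.

*Step 1: parity.* If $|W|<m$, add an arbitrary perfect matching on $W$ as new demands. This lowers $\Phi$ by at most $\frac32|W|$.

If $|W|\ge m$, take a largest matching $M$ of $G^*[W]$ whose edges lie in distinct blocks. We claim that $M$ is perfect. Suppose that it misses $a,b\in W$. Call a vertex $c$ *bad* for $a$ if $ac\notin E(G^*)$ or if $ac$ lies in a block used by $M$, and likewise for $b$. At most $3\gamma m+9$ vertices are bad for each of $a$ and $b$. Every vertex of $W$ missed by $M$ is bad for $a$, so $|M|>m/3$. Hence some $cd\in M$ has no end that is bad for $a$ or $b$. Replacing $cd$ by $ac$ and $bd$ enlarges $M$, a contradiction.

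Open the blocks at the edges of $M$, and discard these edges. This lowers $\Phi$ by $|W|/2\le\frac32m$. In either case we now have $W=\emptyset$ and $\Phi\ge0$.

*Step 2: crossing demands.* Contract the triples, and apply Lemma 8 to the crossing demands in $G$. If a demand $uv$ is routed through $k$, choose $w\in T_k$, open two blocks at $uw$ and $wv$, and use the path $uwv$. This leaves $\Phi$ unchanged and makes $C=0$.

*Step 3: the surplus.* We have $0\le\Phi=O(\gamma m^2)$. Add $\lfloor\Phi/6\rfloor$ pairs of parallel internal demands, spread evenly, so that $0\le\Phi\le5$. Then realize $\Phi$ internal demands by 4-paths that follow edge-disjoint 4-cycles of $G$, opening four blocks for each. Each such path lowers $\Phi$ by 1.

Now $13e(G)=3I$ and $W=\emptyset$. Summing the demand degrees in $T_i$ shows that $d_G(i)$ is even. Hence all demand degrees are even, and the three multiplicities in each triple have equal parity.

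*Step 4: decomposition.* By Theorem 7, $G$ decomposes into triangles. Suppose that $i$ lies in $k_i=d_G(i)/2$ of them and that $T_i$ has $I_i$ internal demands. Put $o_i=I_i-4k_i$. Then
$$k_i=\big(\tfrac12+O(\gamma)\big)m,\qquad o_i=\big(\tfrac16+O(\gamma)\big)m,\qquad\sum_io_i=e(G)/3.$$

We assign each triangle to one of its vertices, its *owner*, so that $i$ owns exactly $o_i$ triangles. By Hall's theorem, it suffices that every set $S$ contains at most $\sum_{i\in S}o_i$ triangles. If $|S|\le0.9m$, then $S$ contains at most $|S|^2/6\le0.15m|S|$ triangles. If $|S|>0.9m$, then at least $\frac12e(S,\bar S)\ge0.4m|\bar S|\ge\sum_{i\notin S}o_i$ triangles meet the complement $\bar S$. So the assignment exists.

Take a triangle $ijk$ owned by $i$. Choose distinct $u,v\in T_i$, and any $w\in T_j$ and $w'\in T_k$. Open the three blocks at $uw$, $ww'$ and $w'v$, and realize $uv$ by the path $uww'v$. This serves the pairs of the owner $3,1,1$ times, and the pairs of each other triple $0,2,2$ times. The pair served 3 or 0 times can be chosen freely and independently in each of the three triples.

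Fix $i$. Choose integers $\beta_P$, one for each pair $P\subset T_i$, as equal as possible and with sum $k_i-o_i$. Put
$$\alpha_P=\beta_P+\tfrac12\big(\mu(P)+o_i\big)-k_i,$$
where $\mu(P)$ is the current multiplicity. As $\mu(P)\equiv I_i\equiv o_i\pmod2$, these are integers. They sum to $o_i$, and $\alpha_P=(\frac1{18}+O(\gamma))m>0$.

Let $P$ be the chosen pair in $\alpha_P$ of the triangles owned by $i$, and in $\beta_P$ of the other triangles at $i$. Then $P$ is served exactly
$$o_i+2\alpha_P+2(k_i-o_i)-2\beta_P=\mu(P)$$
times, as required. ∎

We take $\delta$ small compared with $\gamma$. It remains to reduce $D$ to the situation of Lemma 10.

#### 2b. The first reduction, and the case $r=0$

Put $c_i=3q-2e_D(T_i)\le\delta q$. This is the number of demands leaving $T_i$, plus one if $T_i$ contains the vertex of degree $q-1$. Note that $c_i\equiv q\pmod2$.

A demand is **lonely** if it leaves a triple with $c_i=1$. Let $h_1$ and $h_2$ be the numbers of lonely and of other demands between $X$ and $Y$.

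Realize $3m$ internal demands by the edges inside the triples. Realize each lonely crossing demand by a single edge, opening its block at that edge; these blocks are distinct. We continue to compute $\Phi$ from the demands inside $Y$ only. It now equals
$$13\binom m2+9m-\frac92qm+\frac32\sum_ic_i,$$
minus 1 for each lonely crossing demand and minus 2 for each other crossing demand.

Charge half of each of these costs to each of the two triples involved. Suppose that $T_i$ sends $h$ demands to $X$.

- If $c_i=1$, then $\frac32c_i$ minus its charge is at least $1+\frac12h$.
- If $c_i\ne1$, it is at least $\frac12c_i+h\ge[q\text{ odd}]+\frac76h$, because $c_i\ge3$ when $q$ is odd.

Since $3m=n-r$, we obtain
$$\Phi\ge\frac m6(\Lambda-13r)+\frac32m[q\equiv n]+\frac12h_1+\frac76h_2.\tag{2}$$

If $r=0$, then $3\mid n$, so $\Lambda\ge0$ by (1). Moreover, $W=\emptyset$ unless $q\equiv n$. Lemma 10 then completes the realization. From now on let $r\ge1$.

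#### 2c. Factors on $X$

Define a weighted graph $A$ on $X$ together with new vertices $y$ and $z_x$ $(x\in X)$. Its weights are:

- $f(xx')=\mu(xx')/q$ for $x,x'\in X$;
- $f(xy)$, the number of lonely demands at $x$ divided by $q$;
- $f(xz_x)$, chosen so that the total weight at $x$ is 1.

Thus $qf(xz_x)$ counts the other demands from $x$ to $Y$, plus one if $x$ has degree $q-1$. The weight at $y$ is at most $m/q<0.7$.

A **factor** is a family of vertex-disjoint edges and odd cycles of $A$ that covers $X$. We identify it with the weighting that is 1 on its single edges and $\frac12$ on its cycles. Let $\mathcal P$ be the polytope of nonnegative weightings with weight 1 at each vertex of $X$ and at most 1 elsewhere. By the half-integrality of fractional matchings [1], $\mathcal P$ is the convex hull of the factors.

A component of a factor $F$ is **plain** if it is a triangle inside $X$. Let $\nu(F)$ be the number of vertices of $X$ outside the plain components. Let $\sigma(F)$ be the sum of the following scores.

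| Component | Score |
|---|---|
| edge inside $X$ | $1/3$ |
| odd cycle of length $k$ inside $X$ | $(k-3)/6$ |
| edge $xz_x$ | $11/27$ |
| edge $xy$ | $4/9$ |
| cycle through $y$ with $k$ vertices in $X$ | $k/6-2/9$ |

**Lemma 11.**

1. *Every factor satisfies $\sigma(F)\ge\nu(F)/18$.*
2. *If $r\equiv1\pmod3$, then every factor satisfies $\sigma(F)\ge11/27$.*
3. *$f$ is the expectation of a random factor $F$ with $\mathbb E\nu(F)\ge\delta^2r/78$.*

*Proof.* Part 1 holds for each component separately.

For part 2, we may assume that no component is an edge $xz_x$ or $xy$. Count the vertices of $X$, omitting three from each odd cycle inside $X$. The result is even and congruent to 1 modulo 3, so it is at least 4. Hence $\sigma(F)\ge\frac46-\frac29=\frac49$.

For part 3, call $F$ *rich* if $\nu(F)\ge\delta r/13$. Write $f$ as a convex combination of factors in which the total coefficient $\tau$ of the rich factors is maximum. It suffices to prove that $\tau\ge\delta/6$.

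Suppose not, and let $f'\in\mathcal P$ be the weighted average of the non-rich factors. Its weight at $y$ is less than 1. No triple in $X$ is tight, so the $f'$-weight leaving any such triple is at least $\delta-3\tau\ge\delta/2$.

Choose a factor $F$ in the support of $f'$ with as few odd cycles as possible. No edge of the support joins a plain component of $F$ to another odd cycle of $F$, or to a vertex missed by $F$. Indeed, such an edge would let us replace the cycles concerned by a matching.

So all the weight leaving the plain components enters the non-plain components, which have at most $2\nu(F)$ vertices. There are therefore at most $4\nu(F)/\delta$ plain components. Hence $r\le13\nu(F)/\delta$, and $F$ is rich. But $(f'-\lambda F)/(1-\lambda)\in\mathcal P$ for small $\lambda>0$, which contradicts the maximality of $\tau$. ∎

#### 2d. From factors to an edge coloring

Let $m'=(1-\varepsilon)m$ and $\rho=q/m'=\frac{13}9+O(\varepsilon)$. Let $U$ consist of $y$ and three copies $x^1,x^2,x^3$ of each $x\in X$, one in each of three *layers*. The copies of $x$ will stand for the edges from $x$ to a triple. Starting from the random factor $F$ of Lemma 11, we build a random **pattern** on $U$.

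1. Select all single edges of $F$. From each odd cycle inside $X$, select a uniformly random maximum matching. From a cycle $yx_1\dots x_k$, select $\{yx_1,x_2x_3,\dots,x_ky\}$ or $\{x_1x_2,\dots,x_{k-1}x_k\}$, each with probability $\frac12$.

2. Place each selected edge either in all three layers or in one uniformly random layer. Choose the probabilities so that the expected number of layers is $\rho k/(k-1)$ for an edge of a $k$-cycle inside $X$, and $\rho$ for any other edge.

3. An edge $xx'$ placed in layer $\ell$ joins the copies of $x$ and $x'$ in that layer. An edge $xy$ or $xz_x$ placed in layer $\ell$ gives a *stub* at $x^\ell$. If some stubs come from edges at $y$, turn one of them, chosen uniformly, into an edge to $y$.

4. For each $x$ with at least two unoccupied copies, join two of them, chosen uniformly, by a *vertical* edge. If $x$ is not in a plain component, omit this edge with probability $30\delta$.

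The edges of the pattern form a matching, and its distribution is invariant under permuting the layers. Each edge $e$ of $A$ is placed in a given layer with probability $\rho f(e)/3$.

A vertex of $U$ is **idle** if it carries neither an edge nor a stub. Let $\iota$ be the number of idle vertices $x^\ell$, and let $\theta=[y\text{ is not idle}]$. Let $s_1$ and $s_2$ be the total numbers of placements of edges $xy$ and $xz_x$, respectively.

**Claim 12.** *Every vertex of $U$ is idle with probability at least $10\delta$, and*
$$\mathbb E\Big(\frac r6-\frac\iota2+\theta-\frac{s_1}2+\frac{s_2}6\Big)\ge\mathbb E\sigma(F)-O(\delta)\,\mathbb E\nu(F).$$

*Proof.* The vertex $y$ is idle with probability at least $0.3$. Now condition on $F$. If $x$ is in a plain component, then $x^\ell$ is idle with probability $\frac19$. Otherwise, since $\rho<\frac32$, the vertex $x$ has at least two unoccupied copies before step 4 with probability at least $\frac12$. So $x^\ell$ is idle with probability at least $\frac12\cdot30\delta\cdot\frac23=10\delta$.

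If no vertical edge is omitted, the only idle copies are one for each odd cycle inside $X$. The five types of component then contribute, in the order of the table,
$$\frac26,\qquad\frac k6-\frac12,\qquad\frac16+\frac\rho6,\qquad\frac16+1-\frac\rho2,\qquad\frac k6+\frac12-\frac\rho2.$$
For $\rho=\frac{13}9$ these are the scores. The omissions and the error in $\rho$ cost $O(\delta)\nu(F)$. ∎

We next define a multigraph $H$ on $U\cup\{1,\dots,m\}$. Let $\theta_x$ be the probability that the pattern joins $y$ to a copy of $x$. There are $m'\rho f(xy)\ge m'\theta_x$ lonely demands at $x$; **mark** $\lfloor m'\theta_x\rfloor$ of them.

Give each demand that meets $X$ an independent, uniformly random layer $\ell$, and represent it in $H$ as follows.

- A demand $xx'$ inside $X$ joins the copies of $x$ and $x'$ in layer $\ell$.
- A marked demand at $x$ joins $x^\ell$ to $y$.
- An unmarked demand from $x$ to $T_i$ joins $x^\ell$ to $i$.

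Finally, if a vertical edge occurs in the pattern with probability $\pi$, put $\lfloor m'\pi\rfloor$ copies of it in $H$.

By the Chernoff bound, we can fix the layers so that the following hold with errors $o(m)$. Each pair in $U$ has multiplicity $m'$ times its probability of being an edge of the pattern. Each vertex of $U$ has degree $m'$ times its probability of not being idle.

**Claim 13.** *$H$ has a proper edge coloring with $m$ colors.*

*Proof.* The degrees are at most $(1-9\delta)m'$ in $U$, and at most $\delta q\le2\delta m'$ outside $U$. Let $S$ be an odd set with $|S|\ge3$. If $S\not\subseteq U$ or $|S|\ge1/\delta$, summing the degrees gives $2e_H(S)\le(|S|-1)m'$. Otherwise $S$ is a subset of $U$ of bounded size, and $2e_H(S)\le(|S|-1)m'+o(m)$ because the pattern is a matching. Now apply Theorem 6. ∎

#### 2e. Eliminating $X$

We match the colors to the triples. The marked demands have distinct colors and end in distinct triples. Assign the color of each marked demand to its triple, and call both **pinned**. At least $0.3m$ triples remain, and we assign the other colors to them by a uniformly random bijection.

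For each color, label the vertices of its triple $T_j$ as $w_1,w_2,w_3$. For a pinned color, do this so that the marked demand ends at $w_\ell$, where $\ell$ is its layer. We interpret the edges of this color as follows.

- A demand $xx'$ inside $X$, in layer $\ell$, is realized by $xw_\ell x'$.
- A vertical edge $x^kx^\ell$ realizes an internal demand by $w_kxw_\ell$.
- A marked demand is realized by the edge $xw_\ell$.
- An unmarked demand $xv$ in layer $\ell$, with $v\in T_i$, uses $xw_\ell$ and *requests* the block $ij$.

Since the coloring is proper, no edge between $X$ and $Y$ is used twice.

A request *fails* if $i=j$, if the block was opened in 2b, or if another demand requests the same block. If the request does not fail, open the block at $w_\ell v$ and use the path $xw_\ell v$; this lowers $\Phi$ by 1. If it fails, replace the demand by $w_\ell v$, dropping it when $w_\ell=v$; this lowers $\Phi$ by at most 3.

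Each request fails with probability $O(\delta)$. To see this, note that the only demand leaving a pinned triple is marked, so $T_i$ is not pinned. Also, the unmarked demands from $X$ to $T_i$ have distinct colors. Hence the request cannot fail if its color is pinned.

If its color is not pinned, then $j$ is uniform among at least $0.3m$ values. At most $1+\delta q$ of them cause one of the first two kinds of failure. The third kind requires the color assigned to $T_i$ to appear at the vertex $j$ of $H$. Given $j\ne i$, this has probability at most $\delta q/(0.3m-1)$. We may thus fix a bijection for which only $O(\delta)(h_1+h_2)$ requests fail.

Let $L$ be the number of edges between $X$ and $Y$ that are still free. Repeat the following step as long as possible. Find free edges $xw$ and $xw'$ with $x\in X$, $w\in T_i$, $w'\in T_j$, such that $ij$ is an unopened block. Choose $v\in T_i\setminus\{w\}$, open the block at $w'v$, and realize $wv$ by $wxw'v$. Each such step uses two of the $L$ edges and raises $\Phi$ by 2.

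Every block opened so far can be charged to one of its two triples so that no triple is charged more than $3r+1$ times. Charge a block opened in 2b to its triple with $c_i=1$. Charge any other block to a triple that its path enters from $X$. It follows that at most $6r+3$ triples can be pairwise joined by opened blocks. When the process stops, therefore, only $O(r^2)$ edges between $X$ and $Y$ are free. Discard them.

All remaining demands lie in $Y$. Each triple meets $O(\delta m)$ opened blocks and $O(\delta m)$ crossing demands, and the internal multiplicities are $(\frac{13}{18}+O(\delta))m$. If $q\not\equiv n$, then $D$ is $q$-regular, and only the discarded edges contribute to $W$. So in all cases
$$\tfrac32\min(|W|,m)\le\tfrac32m[q\equiv n]+O(r^2).\tag{3}$$

#### 2f. Summing up

Let $J$ be the number of vertical edges of $H$, and let $h_0$ be the number of marked demands. The operations of 2e change $\Phi$ by at least
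$$3J+L-(h_1-h_0)-h_2-O(\delta)(h_1+h_2)-O(r^2).\tag{4}$$
Counting the edges between $X$ and $Y$ gives $2J+L+qr=3mr+O(1)$. Hence
$$3J+L=\tfrac73mr-\tfrac12L+O(\varepsilon mr).$$

By construction, $L,h_0,h_1,h_2$ equal $m\mathbb E\iota,\ m\mathbb E\theta,\ m\mathbb Es_1,\ m\mathbb Es_2$, respectively, up to $O(\varepsilon mr)$. Furthermore, $h_1+h_2\le q\,\mathbb E\nu(F)$ and $r^2=O(\varepsilon mr)$. By Lemma 11(3) and $\varepsilon=\delta^4$, we also have $\varepsilon r=O(\delta)\,\mathbb E\nu(F)$.

Combining (2), (3) and (4), and then using Claim 12 and Lemma 11(1), we get
$$\begin{aligned}\frac1m\Big(\Phi-\frac32\min(|W|,m)\Big)&\ge\frac\Lambda6+\mathbb E\Big(\frac r6-\frac\iota2+\theta-\frac{s_1}2+\frac{s_2}6\Big)-O(\delta)\,\mathbb E\nu(F)\\&\ge\frac\Lambda6+(1-O(\delta))\,\mathbb E\sigma(F).\end{aligned}$$

This is nonnegative if $\Lambda\ge0$. Otherwise $\Lambda=-2$, and (1) gives $r\equiv n\equiv1\pmod3$. By Lemma 11(2), the last expression is then at least
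$$-\tfrac13+(1-O(\delta))\tfrac{11}{27}>0.$$
In both cases Lemma 10 realizes the remaining demands. The proof of Theorem 4 is complete. ∎

## 5. Remarks

Some restriction on $n$ is necessary in Theorem 4. The formula gives 2 for $n=4$, but two disjoint double edges are not realizable in $K_4$. We have not estimated the threshold on $n$ that the proof requires, and the complete list of exceptional values remains unknown.

The theorem on complete grids in [10] uses Theorem 2 only as a black box: demand graphs of even maximum degree $k$ are realizable in $K_t^d$ whenever $2k\le q(t)$. Substituting Theorem 4 raises the admissible degree there from $t/6-O(1)$ to $13t/54-O(1)$, in every dimension $d$.
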